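\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.19in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\SU{\mathrm{SU}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\UU{\mathrm{U}}
\def\Gt{\mathrm{G}_2}
\def\lie{\mathcal{L}}

\begin{document}

\title{Shrinking Laplacian Solitons with Large Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^7,\varphi)$ be a complete non-flat shrinking soliton of the $\Gt$-Laplacian flow. We show that if it has a compact group of automorphisms of dimension at least nine, then it is the Haskins--Nordstr\"om shrinker on $\Lambda^2_-S^4$. In particular, this gives the classification of complete $\Sp(2)$-invariant shrinkers, which was left open by Haskins, Juneman and Nordstr\"om. The threshold is sharp: $\Lambda^2_-\CP^2$ carries uncountably many distinct complete $\SU(3)$-invariant gradient shrinkers. The reduction to ordinary differential equations uses the $\SU(3)$-structures induced on level sets of an invariant function.
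\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a connected $7$-manifold with a closed $\Gt$-structure $\varphi$. To search for metrics of holonomy $\Gt$, R. Bryant \cite{Bryant} proposed the Laplacian flow
\[ \frac{\partial\varphi}{\partial T}=\Delta_\varphi\varphi,\qquad d\varphi=0. \]
Its analytic foundations are in \cite{BX, LW}. Self-similar solutions are the expected models for its singularities. They come from \emph{Laplacian solitons} $(M,\varphi,X,\lambda)$, where the vector field $X$ and the constant $\lambda$ satisfy
\begin{equation}\label{soliton}
d\varphi=0,\qquad \Delta_\varphi\varphi=\lambda\varphi+\lie_X\varphi .
\end{equation}
A soliton is a \emph{shrinker} if $\lambda<0$, and it is \emph{gradient} if $X$ is a gradient. We always rescale a shrinker so that $\lambda=-1$. The simplest example is flat $\R^7$ with $X$ one third of the position vector.

Few other shrinkers are known. None is compact \cite{Lin}. There are homogeneous examples on solvable groups \cite{Lauret}, and an inhomogeneous one with nilpotent level sets \cite{Fowdar}. M. Haskins and J. Nordstr\"om \cite{HN} found an explicit asymptotically conical shrinker on each of $\Lambda^2_-S^4$ and $\Lambda^2_-\CP^2$. For general results on shrinkers, see \cite{HKP, LMZ}.

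Our starting point is H. Tran's work \cite{Tran} on K\"ahler gradient Ricci solitons. He lets the symmetry group act on a level set of the potential, where it preserves an almost contact metric structure. This bounds the dimension of the group, and in the extreme case it forces a cohomogeneity one ansatz. We apply the same idea to (\ref{soliton}). A level set now inherits an $\SU(3)$-structure, and the extreme case leads to the following setting of \cite{CS, HN}.

\medskip
\textit{\textbf{An Ansatz:} On the flag manifold $\SU(3)/T^2$ let $\omega_1,\omega_2,\omega_3$ and $\alpha$ be the invariant $2$-forms and the invariant $3$-form of \cite{HN}, with $d\omega_i=\frac12\alpha$. For positive functions $x_1,x_2,x_3$ and a function $\xi$ of $t$, put}
\begin{equation}\label{ansatz}
\varphi=\Big(\sum_i x_i\,\omega_i\Big)\wedge dt+\sqrt{x_1x_2x_3}\;\alpha,\qquad X=\xi\,\partial_t .
\end{equation}
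\textit{When $x_2=x_3$, the same functions define an $\Sp(2)$-invariant pair $(\varphi,X)$ with orbits $\CP^3$.}
\medskip

The two explicit shrinkers of \cite[Theorem D]{HN} are both given by
\begin{equation}\label{explicit}
x_1=t^2,\qquad x_2=x_3=\frac{9+t^2}{4},\qquad \xi=\frac t3+\frac{4t}{9+t^2}.
\end{equation}
Our first result characterizes the one on $\Lambda^2_-S^4$ by its symmetry.

\begin{theorem}\label{main0}
Let $(M,\varphi,X,-1)$ be a complete non-flat shrinker. Let $G$ be a compact connected Lie group acting effectively on $M$ and preserving $\varphi$. If $\dim G\geq 9$, then $\dim G=10$ and $(M,\varphi)$ is isomorphic to the shrinker (\ref{explicit}) on $\Lambda^2_-S^4$.
\end{theorem}

\begin{remark}
The main case is $G=\Sp(2)/\{\pm1\}$. Haskins, Juneman and Nordstr\"om \cite{HJN} classified the complete $\Sp(2)$-invariant expanders and all possible $\Sp(2)$-invariant ends. They record that the classification of complete $\Sp(2)$-invariant shrinkers remains open. Theorem \ref{main0} settles it, with no assumption on the curvature or on the end.
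\end{remark}

Compactness of the group is automatic for asymptotically conical shrinkers.

\begin{corollary}\label{decay}
Let $(M,\varphi,X,-1)$ be a complete non-flat shrinker whose curvature tends to zero at infinity. Then $\dim\mathrm{Aut}(M,\varphi)\leq 8$, unless $(M,\varphi)$ is the shrinker (\ref{explicit}) on $\Lambda^2_-S^4$.
\end{corollary}

Rigidity fails for the eight-dimensional group $\SU(3)$. The invariant shrinkers defined near the zero section of $\Lambda^2_-\CP^2$ form a family $\mathcal S_{b,c}$, recalled in Theorem \ref{HNtheorem}. The volume of the zero section is proportional to $b^4$, and $c$ measures the torsion along it. The solution (\ref{explicit}) is $\mathcal S_{3/2,\,0}$.

\begin{theorem}\label{main1}
For every $b>0$ with $b\neq\frac32$ there is $c>0$ such that $\mathcal S_{b,c}$ extends to a complete non-flat $\SU(3)$-invariant gradient shrinker on $\Lambda^2_-\CP^2$. Its vector field $X$ is complete. Different values of $b$ give non-isometric shrinkers.
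\end{theorem}

\begin{remark}
To our knowledge, (\ref{explicit}) was the only complete shrinker known on this manifold. Since $X$ is complete, each new shrinker generates a self-similar ancient solution of the Laplacian flow.
\end{remark}

\begin{remark}
We do not determine the geometry at infinity of these shrinkers. In particular, we do not claim that they are asymptotically conical or have bounded curvature, or that $c$ is unique.
\end{remark}

The proof of Theorem \ref{main1} uses the uniqueness behind Theorem \ref{main0}. For $c=0$ and $b\ne\frac32$ the function $x_1$ collapses in finite time, while for large $c$ the function $x_3$ does. Both behaviours are open in $c$, so some solution in between does not collapse, and we prove that it is complete. Complete solutions on a wall between two open behaviours also occur for steady solitons \cite{HN}.

Section \ref{prelim} collects preliminaries, and Section \ref{coho1} contains the analysis of the ansatz. Section \ref{symm} studies the symmetry induced on level sets and excludes groups of dimension nine. The theorems are proved in Section \ref{rigid}. The appendix gives two calculations.

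\section{Preliminaries}\label{prelim}

\subsection{Closed $\Gt$-structures}
We follow \cite{Bryant}. A closed $\Gt$-structure has a torsion $2$-form $\tau$, a section of $\Lambda^2_{14}\cong\mathfrak g_2$, characterized by $d{*\varphi}=\tau\wedge\varphi$. One has $\Delta_\varphi\varphi=d\tau$, and the scalar curvature is $-\frac12|\tau|^2$. For $\lambda=-1$, equation (\ref{soliton}) therefore says
\begin{equation}\label{primitive}
\varphi=d\beta,\qquad \beta=\iota_X\varphi-\tau .
\end{equation}
If a compact group preserves $\varphi$, we may average $X$ and assume that $X$ and $\beta$ are invariant.

\begin{lemma}\label{torsion}
A complete non-flat shrinker is non-compact and has $\tau\not\equiv0$.
\end{lemma}
\begin{proof}
The first statement is \cite[Corollary 1]{Lin}. If $\tau\equiv0$, then $\lie_X\varphi=\varphi$, so $X$ is homothetic and not Killing. A complete manifold with such a field is flat \cite[Chapter VI, \S\S2--3]{KN}.
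\end{proof}

\subsection{Model Spaces}
For the ansatz (\ref{ansatz}) write
\[ S=x_1+x_2+x_3,\qquad V=\sqrt{x_1x_2x_3}. \]
A prime denotes $d/dt$, and $t$ is arclength. By \cite{HN}, $\varphi$ is closed if and only if $V'=S/2$. In that case $\tau=\sum\tau_i\omega_i$ with $\tau_i=x_i'+x_i(2x_i-S)/V$, and $\sum\tau_i/x_i=0$.

Write $\beta=\sum Y_i\omega_i$, so that $Y_i=\xi x_i-\tau_i$. Up to sign, these are the components of the adjusted torsion of \cite{HJN}. Equation (\ref{primitive}) becomes
\begin{equation}\label{ODE}
\frac{x_i'}{x_i}=\xi-\frac{Y_i}{x_i}+\frac{S-2x_i}{V},\qquad Y_i'=x_i,\qquad \sum_iY_i=2V,\qquad \xi=\frac13\sum_i\frac{Y_i}{x_i}.
\end{equation}

We use the following results of Haskins and Nordstr\"om. The description of singular orbits in (ii) rests on \cite{CS}.

\begin{theorem}[{\cite[Theorem B and the discussion preceding it]{HN}}]\label{HNtheorem}
\leavevmode
\begin{enumerate}[label=(\roman*)]
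\item For $b>0$ and $c\in\R$ there is a unique solution $\mathcal S_{b,c}$ of (\ref{ODE}) for small $t>0$ which extends to a smooth gradient shrinker near the zero section of $\Lambda^2_-\CP^2$ and satisfies
\begin{gather*}
x_1=t^2+O(t^3),\qquad x_2=b^2+\tfrac c3t+O(t^2),\qquad x_3=b^2-\tfrac c3t+O(t^2),\\
Y_1(0)=0,\qquad Y_2(0)=-c,\qquad Y_3(0)=c .
\end{gather*}
\item If $c=0$, then $x_2=x_3$ and $Y_2=Y_3$. Every complete $\Sp(2)$-invariant shrinker with principal orbit $\CP^3$ lives on $\Lambda^2_-S^4$ and is given by some $\mathcal S_{b,0}$.
\end{enumerate}
\end{theorem}

The solution depends continuously on $(b,c)$; see the appendix. Since $t$ is the distance from the zero section, the shrinker is complete exactly when the solution exists for all $t>0$.

\section{Cohomogeneity One Ansatz}\label{coho1}

Throughout this section we consider $\mathcal S_{b,c}$ with $c\geq0$.

\subsection{A System on the Simplex}
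As $V$ increases from $0$, we can use $s=\log V$ as a parameter. A dot denotes $d/ds$. Put
\[ q_i=\frac{x_i}{S},\qquad p_i=\frac{Y_i}{2V},\qquad m=\sum_iq_i^2,\qquad \Gamma=\frac{4V^2}{S^2}=4\,(Vq_1q_2q_3)^{2/3}. \]
Then $\sum q_i=\sum p_i=1$, $\Gamma\le\frac49V^{2/3}$ and $dt=\sqrt\Gamma\,ds$. Let $u_i=\Gamma p_i/q_i$ and $U=\sum u_i$, so that $\sum q_iu_i=\Gamma$.

\begin{lemma}\label{simplex}
System (\ref{ODE}) is equivalent to
\begin{equation}\label{pq}
\dot p_i=q_i-p_i,\qquad \dot q_i=\Gamma(q_i-p_i)+4q_i(m-q_i).
\end{equation}
Moreover,
\begin{align}
(\log\Gamma)^{\displaystyle\cdot}&=2\Gamma-\tfrac23U+8m-2,\label{Gamma}\\
\dot u_i&=u_i\big(u_i-\tfrac23U+\Gamma+4m+4q_i-3\big)+\Gamma.\label{u}
\end{align}
\end{lemma}
\begin{proof}
Multiplying (\ref{ODE}) by $dt/ds=2V/S$ gives $\dot Y_i=2Vq_i$ and
\[ (\log x_i)^{\displaystyle\cdot}=\tfrac13U-u_i+2-4q_i. \]
Averaging with the weights $q_i$ gives $(\log S)^{\displaystyle\cdot}=\frac13U-\Gamma+2-4m$. Hence
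\[ (\log q_i)^{\displaystyle\cdot}=\Gamma-u_i+4(m-q_i), \]
which is (\ref{pq}). Conversely, $S=V^{2/3}(q_1q_2q_3)^{-1/3}$ recovers the $x_i$. Equations (\ref{Gamma}) and (\ref{u}) follow by differentiating the definitions.
\end{proof}

Let $(-\infty,s_*)$ be the maximal interval on which the solution exists with all $q_i>0$. As $s\to-\infty$,
\begin{equation}\label{initial}
q\to(0,\tfrac12,\tfrac12),\qquad p_1/q_1\to\tfrac13,\qquad V^2/q_1\to2b^6 .
\end{equation}
Each $Y_i$ is increasing. So $p_1,p_3>0$ throughout, and $p_2$ stays positive once it is positive.

\begin{lemma}\label{order}
Let $c>0$. As long as $p_2\leq0$, we have $q_2>\max(q_1,q_3)$, and hence $q_2>\frac13$.
\end{lemma}
\begin{proof}
For $i=1,3$ the difference $q_2-q_i$ is positive for small $t$, and
\[ (q_2-q_i)^{\displaystyle\cdot}=\big(\Gamma+4(m-q_2-q_i)\big)(q_2-q_i)+\Gamma(p_i-p_2). \]
The last term is positive while $p_2\le0$.
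\end{proof}

We will also use the following form of (\ref{pq}). If $\{i,j,k\}=\{1,2,3\}$ and $w=q_i^{1/3}$, then
\begin{equation}\label{w}
3\dot w=-4\,(Vq_jq_k)^{2/3}p_i+(\Gamma+4m-4q_i)\,w .
\end{equation}

For fixed $b$, let $\mathcal C_i$ be the set of $c\ge0$ such that $s_*<\infty$ and $q_i\to0$ as $s\to s_*$.

\begin{lemma}\label{collapse}
The sets $\mathcal C_1,\mathcal C_2,\mathcal C_3$ are disjoint and open in $[0,\infty)$. Their union is the set of $c$ with $s_*<\infty$. If $s_*<\infty$, the shrinker is incomplete.
\end{lemma}
\begin{proof}
Suppose that $s_*<\infty$. Near $s_*$ the right-hand sides of (\ref{pq}) are bounded. So $(p,q)$ has a limit $(p^*,q^*)$, and some $q_i^*$ vanishes by maximality. Also $t=\int\sqrt\Gamma\,ds$ stays finite while $S\to\infty$, so the shrinker is incomplete.

For $j\ne i$, the sum $\epsilon=q_i+q_j$ satisfies $\Gamma\le C\epsilon^{4/3}$. Hence $\dot\epsilon\geq-C\epsilon$, and $\epsilon$ cannot vanish at $s_*$. Thus exactly one $q_i^*$ is zero. Furthermore $p_i^*>0$. This is clear for $i=1,3$ and for $c=0$. For $i=2$ and $c>0$, Lemma \ref{order} shows that $Y_2$ became positive before $s_*$.

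By (\ref{w}), there is a small ball around $(s_*,p^*,q^*)$ in which $\dot w$ is bounded above by a negative constant, the other two $q$'s are bounded below, and the velocity of $(s,p,q)$ is bounded. Any solution passing close enough to the center reaches $w=0$ before it can leave this ball. By continuous dependence, $\mathcal C_i$ is open.
\end{proof}

\subsection{Completeness}
It is conceivable that $V$ becomes infinite at a finite distance. The next result excludes this.

\begin{proposition}\label{complete}
If $s_*=\infty$, then both the metric and the vector field $X$ are complete.
\end{proposition}
\begin{proof}
If $p_2\le0$ for all $s$, Lemma \ref{order} gives $\dot Y_2>\frac23V$, which is absurd. So for large $s$ we have $0<p_i<1$ and $u_i>0$ for every $i$.

\textit{Claim:} $\Gamma$ does not tend to zero.

\textit{Proof:} Suppose that it does. By (\ref{pq}),
\[ \dot m=-8\sum_iq_i(q_i-m)^2+O(\Gamma). \]
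On the closed simplex the sum vanishes at exactly seven points: the center, the midpoints of the edges and the vertices. At late times $m$ cannot cross upward a given value other than $\frac13,\frac12,1$. Therefore $m$ converges.

Since $\dot q$ is bounded, a limit point of $q$ other than these seven would make $m$ drop by a fixed amount on arbitrarily late intervals. The set of limit points is connected, so $q$ converges to one of the seven points. In the three cases below we relabel the indices freely.

\textbf{Case 1:} $q\to(\frac13,\frac13,\frac13)$. Then $\Gamma\to\infty$ by its definition, a contradiction.

\textbf{Case 2:} $q\to(0,\frac12,\frac12)$. Then $u_2,u_3\to0$, and (\ref{u}) gives
\[ \dot u_1\geq u_1\big(\tfrac13u_1-1-o(1)\big). \]
If $u_1>4$ at a late time, then $u_1$ blows up at a finite value of $s$. So $u_1\le4$ eventually. From the definitions, $\sqrt\Gamma\,u_1=4Y_1q_2q_3$. As $Y_1$ is positive and increasing, $\Gamma$ is bounded away from zero, a contradiction.

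\textbf{Case 3:} $q\to(0,0,1)$. Then $u_3\to0$. Let $W=u_1+u_2$ and $D=u_1-u_2$. Using $q_iu_i\le\Gamma$, equation (\ref{u}) gives
\[ \dot D=\big(\tfrac13W+1+o(1)\big)D+o(1),\qquad \dot W=-\tfrac16W^2+\tfrac12D^2+(1+o(1))W+o(1). \]
If $|D|\geq1$ at a late time, then $\frac{d}{ds}|D|\geq\frac13D^2$ from then on, and $D$ blows up. So $|D|<1$ eventually. The second equation then gives $W<7$ eventually. By (\ref{Gamma}),
\[ (\log\Gamma)^{\displaystyle\cdot}=6-\tfrac23W+o(1)\geq\tfrac43-o(1), \]
again a contradiction. The claim follows.

\smallskip
Choose $\gamma>0$ and disjoint intervals $I_k=[s_k-1,s_k]$ with $s_k\to\infty$ and $\Gamma(s_k)\geq\gamma$. By (\ref{Gamma}),
\begin{equation}\label{invGamma}
(1/\Gamma)^{\displaystyle\cdot}\geq-\frac6\Gamma-2+\frac{2U}{3\Gamma}.
\end{equation}
Dropping the last term shows that $1/\Gamma\leq e^6(1/\gamma+1/3)$ on $I_k$. Hence $t=\int\sqrt\Gamma\,ds\to\infty$, and the metric is complete.

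Integrating (\ref{invGamma}) now bounds $\int_{I_k}U/\Gamma\,ds$ uniformly in $k$. By Cauchy--Schwarz, $\int^\infty\Gamma/U\,ds=\infty$. For large $s$ we have $\xi=U/(3\sqrt\Gamma)>0$ and $dt/\xi=3(\Gamma/U)\,ds$. So $X$ is complete.
\end{proof}

\subsection{Large Torsion on the Singular Orbit}

\begin{lemma}\label{largec}
Let $A=3b^6+1$. If $c\geq52\,(3A)^{2/3}$, then $c\in\mathcal C_3$.
\end{lemma}
\begin{proof}
We work on the part of the solution where $V\leq\frac18$. There $\Gamma\leq\frac19$ and $Y_2\leq-c+2V<0$. By Lemma \ref{order}, $q_2$ is the largest of the $q_i$. Consequently
\[ q_1-m=q_2(q_1-q_2)+q_3(q_1-q_3)\leq\tfrac14q_1^2\leq\tfrac1{16}. \]
The ratio $z=p_1/q_1$ starts at $\frac13$ and satisfies
\[ \dot z=1-z-z\big(\Gamma(1-z)+4(m-q_1)\big). \]
At $z=2$ the right side is at most $-1+\frac29+\frac12<0$. Hence $z<2$.

Since $m\geq q_1^2+\frac12(1-q_1)^2$, we have $4(m-q_1)\geq2-8q_1$. It follows that
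\[ (\log q_1)^{\displaystyle\cdot}\geq2-8q_1-\Gamma,\qquad\text{that is,}\qquad (V^2/q_1)^{\displaystyle\cdot}\leq\Gamma\,V^2/q_1+8V^2 . \]
As $\int\Gamma\,ds\leq\frac23V^{2/3}\leq\frac16$, (\ref{initial}) yields $q_1\geq V^2/A$.

Now apply (\ref{w}) with $i=3$, using $p_3\geq c/(2V)$ and $q_2>\frac13$:
\[ 3\dot w\leq5-2c\,(3A)^{-2/3}\,V. \]
If the solution existed on the whole range $\frac1{16}\leq V\leq\frac18$, integration would give
\[ -3\leq5\log2-\tfrac c8(3A)^{-2/3}, \]
contrary to the choice of $c$. So $s_*\leq\log\frac18$. Neither $q_1$ nor $q_2$ tends to zero at $s_*$, so $c\in\mathcal C_3$.
\end{proof}

\subsection{The Case $c=0$}
Here $q_2=q_3$ and $p_2=p_3$. Write $p=p_1$ and set
\begin{gather*}
r=\frac{x_1}{x_2},\qquad R=2+r,\qquad Z=\frac{6p}{r},\qquad n=6-RZ,\\
E=2x_1=2(Vr)^{2/3},\qquad J=EZ .
\end{gather*}
Thus $q_1=r/R$, $\Gamma=2E/R^2$ and $n=6(q_1-p)/q_1$. Define a new parameter $\sigma$ by $ds=R\,d\sigma$, so that $dt=\sqrt{2E}\,d\sigma$. A subscript $\sigma$ denotes its derivative, and $\nu=r_\sigma/r$. System (\ref{pq}) becomes
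\begin{equation}\label{first}
En=6\nu+24(r-1),\qquad p_\sigma=\tfrac16rn,\qquad E_\sigma=\tfrac23(R+\nu)E .
\end{equation}
Differentiating, we obtain
\begin{align}
Z_\sigma&=n-\nu Z,\qquad n_\sigma=2\nu Z-Rn,\label{Zn}\\
\nu_\sigma&=\tfrac23\nu^2+\tfrac13(J-5R)\nu+\tfrac43R(1-r),\label{nu}\\
J_\sigma&=\tfrac13(2R-\nu)J+6\nu+24(r-1).\label{J}
\end{align}
Also, by (\ref{first}) and the definition of $n$,
\begin{equation}\label{constraint}
6E=RJ+6\nu+24(r-1).
\end{equation}
As $\sigma\to-\infty$, we have $r,E,J\to0$, $Z\to1$ and $n,\nu\to4$.

The solution (\ref{explicit}) has $Z\equiv1$. The key to its uniqueness is the quantity
\[ \Psi=\nu Z^2-n, \]
whose evolution has a source term divisible by $(Z-1)^2$:
\begin{equation}\label{Psi}
\Psi_\sigma=L\Psi-\frac{4n(n+3Z)}{3Z^2}\,(Z-1)^2,\qquad L=\frac J3-\frac43\Big(\nu+\frac n{Z^2}\Big)+\frac{11n-30}{3Z}.
\end{equation}
This identity is verified in the appendix.

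\begin{lemma}\label{turn}
Let $c=0$, $b\neq\frac32$ and $s_*=\infty$. Then $\nu$ has a first zero $\sigma_1$, and $r(\sigma_1)>1$.
\end{lemma}
\begin{proof}
Suppose that $\nu>0$ throughout. Then $n>0$ throughout, since $n_\sigma>0$ at any zero of $n$ by (\ref{Zn}).

The function $Z$ is not identically $1$ on any initial interval. Otherwise $\nu=n=4-r$ there, and (\ref{first}) gives $2x_2=E/r=18/(4-r)$. Letting $t\to0$ would give $b=\frac32$.

As $\sigma\to-\infty$, $\Psi$ is bounded and $L\to-6$. Integrating (\ref{Psi}) from $-\infty$ therefore shows that $\Psi<0$ throughout. Let $r_\infty$ be the limit of the increasing function $r$.

\textbf{Case 1:} $r_\infty<\infty$. Then $\sigma\to\infty$. Since $\dot p=q_1-p$, the functions $p$ and $q_1$ have the same positive limit. So $n\to0$ and $Z$ has a positive limit. From $0<\nu<n/Z^2$ we get $\nu\to0$. Since $J\to\infty$, also $L\to\infty$. Now $\Psi_\sigma\leq L\Psi$ forces $\Psi\to-\infty$. This contradicts $\Psi>-n$.

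\textbf{Case 2:} $r_\infty=\infty$. Then $q_1,p\to1$, and $p<q_1<1$. By (\ref{first}),
\[ \Big(\frac6r-\frac1p\Big)_\sigma=-\frac{6\Psi}{rZ^2}>0 . \]
The function in parentheses tends to $-1$, so it is less than $-1$. This says that $Z<1-p$. Hence $1-q_1=q_1Z/(3p)<q_1(1-p)/(3p)$, and
\[ \big(\log(V^{2/3}(1-p))\big)^{\displaystyle\cdot}=-\frac13+\frac{1-q_1}{1-p}<\frac13\Big(\frac{q_1}p-1\Big)=\frac13(\log p)^{\displaystyle\cdot}. \]
Thus $V^{2/3}(1-p)$ stays bounded as $s\to\infty$. On the other hand, $\nu>0$ means $En>24(r-1)$, and $n<6(1-p)/q_1$. Therefore
\[ V^{2/3}(1-p)>2q_1(r-1)\,r^{-2/3}\to\infty, \]
a contradiction.

So $\nu$ has a first zero $\sigma_1$. There $\nu_\sigma\leq0$, and (\ref{nu}) gives $r\geq1$. The pair $(r,\nu)$ never equals $(1,0)$. Indeed, $r_\sigma=r\nu$ and (\ref{nu}) would then give $r\equiv1$ by uniqueness. Hence $r(\sigma_1)>1$.
\end{proof}

\begin{proposition}\label{czero}
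If $b\neq\frac32$, then $0\in\mathcal C_1$. In particular, $\mathcal S_{b,0}$ is incomplete.
\end{proposition}
\begin{proof}
Since $q_2=q_3$, by Lemma \ref{collapse} it suffices to show that $s_*<\infty$. Suppose that $s_*=\infty$, and let $\sigma_1$ be as in Lemma \ref{turn}. By (\ref{nu}), $\nu<0$ on a maximal interval $(\sigma_1,\sigma_2)$. On this interval put $j=(r-1)/\nu$. Then $j\to-\infty$ as $\sigma\downarrow\sigma_1$, and (\ref{nu}) gives
\begin{equation}\label{j}
3j_\sigma=R(1+j)(1+4j)-Jj .
\end{equation}

\textit{Claim:} $J>15(1+j)$ on $(\sigma_1,\sigma_2)$.

\textit{Proof:} The inequality holds near $\sigma_1$. At a first point of equality we have $j>-1$, because $J>0$. Substituting $J=15(1+j)$ and $R=3+j\nu$ into (\ref{J}), (\ref{j}) and (\ref{constraint}) gives
\begin{align*}
(J-15j)_\sigma&=15(1+j)^2+\nu\,(1+24j-15j^2-20j^3),\\
15(1+j)&=2E-\nu\,(2+13j+5j^2).
\end{align*}
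Together these yield
\[ (J-15j)_\sigma=2E(1+j)-\nu\,(1-9j+33j^2+25j^3). \]
The cubic is positive for $j>-1$. For $j\geq0$ it is at least $1-9j+33j^2>0$, and for $-1<j<0$ both $1-9j$ and $j^2(33+25j)$ are positive. So $(J-15j)_\sigma>0$, which is impossible at a first point of equality. The claim follows.

\smallskip
If $\nu$ vanished at $\sigma_2$, then $\nu_\sigma\geq0$ and $(r,\nu)\neq(1,0)$ would give $r(\sigma_2)<1$. Then $j\to+\infty$ while $J$ stays finite, contradicting the claim. So $\nu<0$ for all later times. In particular $r$ decreases and $\sigma\to\infty$.

Next, $r$ falls below $1$. Otherwise $j\leq0$ and $q_1\geq\frac13$ for all later times. Then $p$ and $Z$ are bounded away from zero, so $J\to\infty$. By (\ref{j}),
\[ 3j_\sigma=R(1+4j^2)+(J-5R)|j|\geq3 \]
eventually, which contradicts $j\le0$.

Once $r<1$ we have $j>0$, and the claim gives
\begin{equation}\label{jbound}
3j_\sigma<(1+j)\big(R(1+4j)-15j\big)\leq3(1+j)(1-j).
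\end{equation}
Since $j=0$ when $r=1$, it follows that $j<1$. Hence $r_\sigma<-r(1-r)$, and $r\to0$. Now $R\to2$, so the first inequality in (\ref{jbound}) gives $\limsup j\leq\frac27$. Therefore
\[ \limsup\,(R+\nu)\leq2-\tfrac72<0 . \]
By (\ref{first}), $E$ decays exponentially in $\sigma$. So $t=\int\sqrt{2E}\,d\sigma$ is bounded, contradicting Proposition \ref{complete}.
\end{proof}

\section{Induced Symmetry}\label{symm}

Let $f$ be a smooth function on $(M,\varphi)$, and put $N=\nabla f/|\nabla f|$ near a regular point. The restrictions of $\iota_N\varphi$ and $\varphi$ to a level set define an $\SU(3)$-structure on it, because the stabilizer of a unit vector in $\Gt$ is $\SU(3)$. The next lemma is the analogue of the restriction principle in \cite[Section 4]{Tran}.

\begin{lemma}\label{induce}
Let a Lie group $G$ act effectively on $M$, preserving $\varphi$ and $f$. Let $x$ be a regular point of $f$ and $\Sigma$ the level set through $x$. Then $G$ preserves the $\SU(3)$-structure on the regular part of $\Sigma$. The stabilizer of $x$ embeds in $\SU(3)$ through its action on $T_x\Sigma\cong\C^3$.
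\end{lemma}
\begin{proof}
The group preserves the metric and $f$, hence $N$, and hence both induced forms. An element which fixes $x$ and acts trivially on $T_x\Sigma$ also fixes $N_x$. It is an isometry with trivial $1$-jet at $x$, so it is the identity.
\end{proof}

The orbit types below also appear in the classification of Cleyton and Swann \cite{CS}. We give a direct argument, which does not assume cohomogeneity one.

\begin{proposition}\label{groups}
Let $M$ and $G$ be as in Theorem \ref{main0}, with $\dim G\geq9$. Then $G$ acts with cohomogeneity one, and one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\mathfrak g=\mathfrak{sp}(2)$ and the principal orbit is $\CP^3$;
\item $\mathfrak g=\mathfrak{su}(3)\oplus\R$ and the principal isotropy algebra is the standard $\mathfrak{su}(2)\subset\mathfrak{su}(3)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{torsion}, we can average a bump function to get a non-constant invariant function $f$ supported in $\{\tau\neq0\}$. Let $x$ be a regular point of $f$, and let $K$ be the identity component of its stabilizer. The orbit of $x$ lies in a level set, so $\dim K\geq3$. By Lemma \ref{induce}, $K$ is conjugate in $\SU(3)$ to $\SO(3)$, $\SU(2)$, $\UU(2)$ or $\SU(3)$.

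The group $K$ fixes the non-zero element $\tau_x$ of $\mathfrak g_2\cong\mathfrak{su}(3)\oplus\C^3$. Under $\SO(3)$ this space is a sum of irreducible modules of dimensions $3,5,3,3$. So $K$ is neither $\SO(3)$ nor $\SU(3)$.

\textbf{Case 1:} $K=\UU(2)$. The tangent space of the orbit is a submodule of $\C^2\oplus\C$ of real dimension at least five. So it is the whole space, and $\dim G=10$. A maximal torus of $K$ fixes no non-zero vector in $\mathfrak g/\mathfrak k$, so $\mathfrak g$ has rank two. The center of $\mathfrak g$ then lies in $\mathfrak k$ and acts trivially on $\mathfrak g/\mathfrak k$, so it is zero. Hence $\mathfrak g=\mathfrak{sp}(2)$.

As $\mathfrak g/\mathfrak k$ is reducible, $K$ corresponds to $\UU(1)\times\Sp(1)$. The other component of its normalizer reverses the orientation of $\mathfrak g/\mathfrak k$, so it does not meet the stabilizer. The orbit is therefore $\CP^3$.

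\textbf{Case 2:} $K=\SU(2)$. Then $\dim G=9$ and $\mathfrak g/\mathfrak k\cong\C^2\oplus\R^2$. This module contains no copy of the adjoint representation, so $\mathfrak k$ lies in a single simple ideal. That ideal contains the summand $\C^2$, so its dimension is between $7$ and $9$. It is $\mathfrak{su}(3)$, and $\mathfrak k$ is standard.
\end{proof}

\begin{proposition}\label{nine}
Case (ii) of Proposition \ref{groups} does not occur.
\end{proposition}
\begin{proof}
We divide the argument into three steps.

\textit{Step 1: the equations.} The principal part of $M$ is covered by $I\times S^5\times\R$, with arclength $t\in I$. Let $\theta$ be the standard $1$-form on $\R$. Let $\eta,\omega,\mu_1,\mu_2$ be the standard Sasaki--Einstein forms on $S^5$, so that
\[ d\eta=2\omega,\qquad d\mu_1=-3\eta\wedge\mu_2,\qquad d\mu_2=3\eta\wedge\mu_1. \]
An invariant positive $3$-form can be written as
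\[ \pm\, e^0\wedge e^1\wedge e^2+P\,(e^0\wedge\mu_1-e^1\wedge\mu_2+e^2\wedge\omega). \]
Here $P>0$ scales the horizontal metric, and $e^0,e^1,e^2$ are orthonormal combinations of $dt,\eta,\theta$. Positivity determines the sign, and the flat structure on $\C^3\times\R$ shows that it is $+$.

The invariant primitive in (\ref{primitive}) has the form
\[ \beta=B\mu_1+\tilde B\mu_2+C\,\eta\wedge\theta+a_0\,\omega+dt\wedge(a_1\eta+a_2\theta), \]
with coefficients depending on $t$. Positivity of $d\beta$ requires $(B,\tilde B)\neq0$. After a $t$-dependent Reeb flow we may assume that $\tilde B=0$ and $B>0$. Then
\[ \varphi=C'\,dt\wedge\eta\wedge\theta+B'\,dt\wedge\mu_1-3B\,\eta\wedge\mu_2+\big(2C\theta+(a_0'-2a_1)\,dt\big)\wedge\omega . \]
Positivity gives $B'\neq0$ and $C\neq0$. A $t$-dependent translation of $\R$ removes the term in $dt\wedge\omega$. Reversing $t$ and $\theta$ if necessary, we get $B'>0$ and $C>0$. Thus $e^0=dt$, $e^1=h\eta$ and $e^2=\ell\theta$, where
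\[ B'=P,\qquad h=3B/P,\qquad \ell=2C/P,\qquad C'=h\ell . \]

The dual form is
\[ *\varphi=\tfrac12P^2\omega^2+P\,(e^1\wedge e^2\wedge\mu_1+e^0\wedge e^2\wedge\mu_2+e^0\wedge e^1\wedge\omega). \]
Let $\kappa=-\ell'/\ell=(P'-2h)/P$. Differentiation gives
\[ d{*\varphi}=\kappa\,\big(P^2e^0\wedge\omega^2-P\,e^0\wedge e^1\wedge e^2\wedge\mu_1\big),\qquad\text{so}\qquad \tau=\kappa\,(P\mu_1-2e^1\wedge e^2). \]
Put $\xi=dt(X)$. The coefficients of $\mu_1$ and $\eta\wedge\theta$ in $\beta=\iota_X\varphi-\tau$ give $B=(\xi-\kappa)P$ and $C=(\xi+2\kappa)h\ell$. Eliminating $\xi$, we find
\begin{equation}\label{P}
P'=2h+\frac{P^2}{6h}-\frac{hP}9 .
\end{equation}

\textit{Step 2: the singular orbit.} The volume of the orbits is proportional to $h\ell P^2=6BC$, which has positive derivative. The same local description would hold at an exceptional orbit, but such an orbit is minimal. So there is none. By completeness $I=(t_-,\infty)$.

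Suppose that $t_-=-\infty$. Since $B'=P$ and $B>0$, $P$ takes arbitrarily small values near $-\infty$. By (\ref{P}), $P'>h$ wherever $P<9$. So $P\to0$ as $t\to-\infty$, and $(P^3)'>9BB'$ for very negative $t$. With $B_0=\lim_{t\to-\infty}B$, this yields
\[ (B-B_0)'=P\geq(B-B_0)^{2/3}, \]
which is impossible on a negative half-line.

So $t_-$ is finite and corresponds to a singular orbit, where $BC\to0$. The form $\beta$ is smooth on $M$, so its coefficients $B/P=h/3$ and $C/(h\ell)=P/(2h)$ in an orthonormal frame are bounded near $t_-$. If $B$ had a positive limit at $t_-$, then $C'/C=2h/P=2h^2/(3B)$ would be bounded, and $BC$ would not tend to zero. Therefore $B\to0$ and $P^2=3B\cdot P/h\to0$.

\textit{Step 3: incompleteness.} Let $\varrho=h^2/P=9B^2/P^3$. By (\ref{P}),
\[ \frac{d\log\varrho}{d\log B}=2(1-\varrho)+P\Big(\frac\varrho9-\frac16\Big),\qquad h'=3-2\varrho+P\Big(\frac\varrho9-\frac16\Big). \]
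Where $P\leq1$ and $\varrho\geq\frac54$, the first right-hand side is at most $-\varrho/4$. So if $\varrho\geq\frac54$ at a point close to $t_-$, then $\varrho$ blows up backward at a finite value of $\log B$. Since $\log B\to-\infty$ at $t_-$, we conclude that $\varrho<\frac54$ near $t_-$.

At $\varrho=\frac54$ the same right-hand side is negative for every $P$. Hence $\varrho<\frac54$ on all of $I$. Then $B'=P>B^{2/3}$, so $B$ and $P$ tend to infinity. Finally $h'<3-P/36\to-\infty$, contradicting $h>0$.
\end{proof}

\section{Rigidity of the Maximal Dimension}\label{rigid}

\begin{proof}[Proof of Theorem \ref{main0}]
Average $X$ over $G$. By Propositions \ref{groups} and \ref{nine}, $\dim G=10$ and the shrinker is $\Sp(2)$-invariant with principal orbit $\CP^3$. By Theorem \ref{HNtheorem}(ii), it is some $\mathcal S_{b,0}$ on $\Lambda^2_-S^4$. Completeness and Proposition \ref{czero} force $b=\frac32$, which is the solution (\ref{explicit}).
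\end{proof}

\begin{proof}[Proof of Corollary \ref{decay}]
The set where the norm of the curvature is maximal is non-empty, compact and invariant. The automorphism group is closed in the isometry group and preserves this set, so it is compact. Apply Theorem \ref{main0} to its identity component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Fix $b\neq\frac32$. By Proposition \ref{czero} and Lemma \ref{largec}, $\mathcal C_1$ contains $0$ and $\mathcal C_3$ is non-empty. By Lemma \ref{collapse}, the three sets $\mathcal C_i$ are open and disjoint. They cannot cover the connected set $[0,\infty)$, so there is $c>0$ with $s_*=\infty$.

By Proposition \ref{complete}, $\mathcal S_{b,c}$ is a complete gradient shrinker on $\Lambda^2_-\CP^2$ with complete vector field. On the zero section $\tau_2=c\neq0$, so the scalar curvature is not zero there. In particular the metric is not flat.

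It remains to show that the metric determines $b$. An isometry between two of these shrinkers gives two isometric cohomogeneity one actions of $\SU(3)$ on one manifold $M$. After a conjugation, both images lie in the same maximal compact subgroup $H$ of the identity component of the isometry group \cite{Iwasawa}. The group $H$ is connected.

An $H$-orbit containing two orbits of one action contains all orbits between them. It is then open and compact, which is impossible because $M$ is connected and non-compact. So both actions have the same orbits as $H$, and in particular the same singular orbit. Its volume determines $b$.
\end{proof}

\section{Appendix}

\subsection{Continuous Dependence}
Introduce variables $v_1,\dots,v_5$ by
\[ x_1=t^2v_1^2,\quad Y_1=t^3v_2,\quad x_2=v_4+tv_3,\quad x_3=v_4-tv_3,\quad Y_3-Y_2=2v_5. \]
The constraint $\sum Y_i=2V$ determines $Y_2+Y_3$. System (\ref{ODE}) becomes
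\begin{gather*}
tv_1'=1-v_1+O(t),\qquad tv_2'=v_1^2-3v_2,\qquad tv_3'=v_5-v_3-2v_3/v_1+O(t),\\
tv_4'=O(t),\qquad tv_5'=O(t),
\end{gather*}
with right-hand sides analytic in $(t,v)$. The initial value for $\mathcal S_{b,c}$ is $(1,\frac13,\frac c3,b^2,c)$. The linearization there has eigenvalues $-1,-3,-3,0,0$, none of which is a positive integer. The standard theory of regular singular initial value problems gives a unique analytic solution, depending continuously on $(b,c)$.

\subsection{The Identity (\ref{Psi})}
By (\ref{Zn}),
\[ \Psi_\sigma=Z^2\nu_\sigma+2\nu Z(n-\nu Z)-2\nu Z+Rn . \]
Insert (\ref{nu}) and use the three relations
\[ J\nu Z^2=J\Psi+Z\big(6\nu+24(r-1)\big),\qquad RZ=6-n,\qquad (1-r)Z=3Z-6+n. \]
This gives $\Psi_\sigma=\frac13J\Psi+Q(\nu)$, where
\[ Q(\nu)=-\tfrac43Z^2\nu^2+\big(\tfrac{11}3n-10\big)Z\nu+n\Big(\frac{6-n}Z-4Z+8-\tfrac43n\Big). \]
For $\nu_0=n/Z^2$ we have $\nu-\nu_0=\Psi/Z^2$. Therefore $Q(\nu)-Q(\nu_0)=(L-\frac13J)\Psi$. Finally,
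\[ Q(\nu_0)=-\tfrac43n^2\Big(\frac1{Z^2}-\frac2Z+1\Big)-4n\Big(\frac1Z-2+Z\Big)=-\frac{4n(n+3Z)}{3Z^2}\,(Z-1)^2 . \]

\end{document}
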